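# Composition of energy in Tsallis' statistics and exact realizations of the zeroth law of thermodynamics

Claude

*Autonomous unpublished manuscript*

Two questions in Tsallis' statistics are studied without assuming that probabilities factorize: how must energy be composed, and which quantity does the zeroth law equalize? We require a temperature-independent Hamiltonian whose equilibrium states leave each part in equilibrium with the same index $q$. For every $q>1$ we construct such a Hamiltonian, which is nonadditive and involves a continuous mediator. If $q\neq1,3/2,2$, no energy rule works for a weak partner or, given enough levels, for a finite composite system. At $q=3/2$ and $q=2$ the additive Hamiltonian of two freely independent systems obeys the zeroth law exactly, and under a natural universality assumption free convolution is the only possible rule for the spectrum. At $q=2$ the normalized internal energy is exactly additive.

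---

The parts of a system can be assigned temperatures only if equilibrium of the whole leaves them in equilibrium. In Boltzmann-Gibbs statistics this follows from the factorization of the exponential. The statistics based on Tsallis' entropy [1] has no such factorization, and both its energy rule and its temperature have been disputed [2-5]. Abe et al. [2] combined a product distribution with additive energy and found that $\beta/\sum_ip_i^q$ is equalized, $\beta$ being the Lagrange multiplier. Ou and Chen [3], like Wang [4], obtained a pseudo-additive energy rule from the product distribution and the equality of $\beta$. They concluded that energy must be nonextensive and that the zeroth law cannot be derived. Their rule contains $\beta$, however, so it does not define a Hamiltonian.

Other work, notably the classification of Biró and Ván [6] and recent extensions [7], starts from composition rules for the macroscopic entropy and energy. In the microscopic models known to us, taking a marginal changes $q$ [8,9], apart from the linear distribution of the quadratic entropy with ordinary averages [9]. Here we ask which Hamiltonians preserve $q$, and we derive the zeroth law from them. The systems may be classical or quantum.

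Let $\tau$ be the average over microstates. For $w$ microstates $\tau=w^{-1}\mathrm{Tr}$; in general $\tau$ is a faithful normal trace with $\tau(1)=1$ on a von Neumann algebra. States satisfy $p\ge0$ and $\tau(p)=1$, and Hamiltonians are bounded. For $q>0$, $q\ne1$, put

$$c=\tau(p^q),\qquad S=\frac{1-c}{q-1},\qquad \nu=\frac1{q-1},$$

so that $\nu>0$ or $\nu<-1$. The third choice of constraint [10], $U=\tau(p^qH)/c$, gives

$$p=c^{\nu}\,[1+(q-1)\beta(H-U)/c]^{-\nu}. \tag{1}$$

For $q>1$ this reads

$$p=\theta^\nu(z+H)^{-\nu},\qquad \theta=\{\tau[(z+H)^{-\nu}]\}^{-1/\nu}=\nu c^2/\beta, \tag{2}$$

where $z>-E_0$ and $E_0$ is the ground-state energy. The second choice gives distributions of the same form, and we call all of them Tsallis states. For $q<1$ and high temperature, $p\propto(z-H)^{-\nu}$. Our statements about $q<1$ are invariant under $H\to-H$, so we write $z+H$ throughout.

Let a part A have the Hamiltonian $a=\sum_{i=1}^Nx_iP_i$, with distinct levels $x_i$ and projections $P_i$, and put $\pi_i=\tau(P_i)$. In a Tsallis state of the whole, the occupation of a microstate of level $i$ is proportional to $F_i$, where

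$$F_i(z)=\tau[P_i(z+H)^{-\nu}]/\pi_i,\qquad y_i=F_i^{-1/\nu}. \tag{3}$$

These occupations are those of a Tsallis state of A precisely when

$$y_i=\alpha(z)+\gamma(z)\,x_i\qquad(i=1,\dots,N), \tag{4}$$

where infinite and negative temperatures are allowed. Equation (4) is weaker than the product hypothesis of Refs. [2-4]. Without it, A has no parameter $\beta$ to compare with that of another system.

We begin with a temperature-independent replacement for the pseudo-additive rule.

**(I)** *Let $q>1$, and let A and B be finite systems with Hamiltonians $a$ and $b$. For every sufficiently large $\Lambda$ there is a classical Hamiltonian $H(i,j,\sigma)$, with a mediator coordinate $\sigma\in[0,1]$, whose average over $\sigma$ is $a+b+\mathrm{const}$ and which has the following property. Its Tsallis states are labelled by $\theta>\Lambda$, and their marginals are the Tsallis states of A and B with the same $\theta$.*

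For A alone, $1/\theta$ is an analytic and invertible function of $1/z$ near zero. Its Tsallis state therefore has an expansion

$$p_i(\theta)=1+\sum_{k\ge1}e_{ik}\theta^{-k},\qquad \sum_i\pi_ie_{ik}=0,\qquad e_{i1}=-\nu[x_i-\tau(a)], \tag{5}$$

in which the $e_{ik}$ grow at most geometrically. Let $d\mu\propto(1-t^2)^{\nu-1/2}dt$ be the probability measure on $[-1,1]$ for which the Gegenbauer polynomials $C_k=C_k^{(\nu)}$ are orthogonal. We use the standard facts [11] that $C_1=2\nu t$, that $|C_k(t)|/\|C_k\|^2\le(k+\nu)/\nu$, and that

$$(z-2\Lambda t)^{-\nu}=\theta^{-\nu}\sum_{k\ge0}C_k(t)(\Lambda/\theta)^k,\qquad z=\theta+\Lambda^2/\theta,\quad\theta>\Lambda. \tag{6}$$

Define

$$\varphi_i(t)=\sum_{k\ge1}e_{ik}\Lambda^{-k}C_k(t)/\|C_k\|^2,$$

and define $\psi_j(t)$ in the same way for B. For large $\Lambda$ both are smaller than $1/2$ in modulus, so $(1+\varphi_i+\psi_j)\,d\mu$ is a probability measure. Let $t_{ij}(\sigma)$ be its quantile function, and set

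$$H(i,j,\sigma)=-2\Lambda\,t_{ij}(\sigma). \tag{7}$$

Here $E_0=-2\Lambda$, so $\theta>\Lambda$ in Eq. (6) covers every $z>-E_0$. Averaging over the microstates of B removes $\psi_j$, and orthogonality gives

$$F_i=\int(z-2\Lambda t)^{-\nu}(1+\varphi_i)\,d\mu=\theta^{-\nu}p_i(\theta). \tag{8}$$

Thus $\tau[(z+H)^{-\nu}]=\theta^{-\nu}$, and the marginal of A is $p_i(\theta)$. The same holds for B. Finally, the $C_1$ component gives $\int H\,d\sigma=a+b-\tau(a)-\tau(b)$. This proves (I).

For any finite collection of systems one may use a common $\Lambda$. Mutual equilibrium is then equality of $\theta>\Lambda$ and is exactly transitive. By Eq. (2), the equalized quantity is $\beta/c^2$.

The mediator in Eq. (7) is strongly coupled and has a continuous spectrum. The next two results show that, for all but two indices $q\ne1$, neither feature can be removed. Consider first a partner with a small energy scale $\lambda$, such as a thermometer.

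**(II)** *Let $q\ne1,3/2,2$ and $N\ge3$. Let $H=a+\lambda b+\lambda^2b'+o(\lambda^2)$, with arbitrary bounded self-adjoint $b$ and $b'$. If Eq. (4) holds for all small $\lambda$ and an interval of large $z$, then $b=\kappa_0+\kappa_1a$ for some constants $\kappa_0,\kappa_1$. If $b$ commutes with $a$, this is true for every $q\ne1$.*

In other words, to first order the partner contributes no energy of its own. Since $b$ and $b'$ may contain any interaction, smooth nonadditive rules are included.

For the proof, put $u_i=z+x_i$, $f(x)=(z+x)^{-\nu}$ and

$$m_i=\frac{\tau(P_ib)}{\pi_i},\qquad m_i'=\frac{\tau(P_ib')}{\pi_i},\qquad W_{ij}=\frac{\tau(P_ibP_jb)}{\pi_i},\qquad V_i=W_{ii}-m_i^2.$$

Then $W_{ij}\ge0$, $V_i\ge0$ and $\pi_iW_{ij}=\pi_jW_{ji}$. Second-order perturbation theory gives

$$F_i=f(x_i)+(\lambda m_i+\lambda^2m_i')f'(x_i)+\lambda^2\sum_jW_{ij}f[x_i,x_i,x_j]+o(\lambda^2),$$

where the brackets denote a divided difference. Hence

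$$y_i=u_i+\lambda m_i-\frac{\lambda^2}{\nu}\,(Y_i+\text{a polynomial in }z)+o(\lambda^2), \tag{9}$$

$$Y_i=\frac{\nu(\nu+1)V_i}{2u_i}+\sum_{j\ne i}\frac{W_{ij}\,u_i^{\nu+1}u_j^{-\nu}}{(x_i-x_j)^2}. \tag{10}$$

By Eq. (4), $m_i$ is affine in $x_i$. Also, for any three levels there are nonzero constants $d_i,d_j,d_k$ such that

$$d_iY_i+d_jY_j+d_kY_k=\text{a polynomial in }z. \tag{11}$$

This identity continues analytically to the upper half plane.

Suppose that $\nu>0$ and $\nu\ne1,2$. Near $u_j=0$ the left side of Eq. (11) has the form $u_j^{-\nu}g+\mathrm{const}/u_j+u_j^{\nu+1}g_1+g_2$, with $g,g_1,g_2$ holomorphic and

$$g=\frac{d_iW_{ij}u_i^{\nu+1}}{(x_i-x_j)^2}+\frac{d_kW_{kj}u_k^{\nu+1}}{(x_k-x_j)^2}.$$

The two powers in $g$ have different logarithmic derivatives. Unless $W_{ij}=W_{kj}=0$, the function $g$ therefore has at most a simple zero at $u_j=0$, and $u_j^{-\nu}g$ begins with $u_j^{-\nu}$ or $u_j^{1-\nu}$. This is either a noninteger power lower than $\nu+1$ or a pole of order at least two, and no other term can cancel it. So $W_{ij}=0$ for all $i\ne j$.

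Suppose instead that $\nu<-1$ and that some off-diagonal $W_{jl}$ is nonzero. Choose $x_j$ as low as possible. Then only higher levels occur in the sum in $Y_j$, so $Y_j\to+\infty$ as $u_j\downarrow0$, while $Y_i$ and $Y_k$ stay bounded. This contradicts Eq. (11).

In both cases $W$ is diagonal, as it is from the outset when $b$ commutes with $a$. The remaining poles in Eq. (11) force $V_i=0$. Since $\tau$ is faithful, $b=\sum_im_iP_i$, and (II) follows.

For finite systems the strength of the interaction does not matter.

**(III)** *Let $q\ne1,3/2,2$, and let $H$ be any Hamiltonian with finitely many eigenvalues. Assume $N\ge5$, and $N\ge2\nu+7$ if $\nu$ is a positive integer. If Eq. (4) holds on an interval of large $z$, then either $\gamma\equiv0$, so that A stays at infinite temperature, or $H=\kappa_0+\kappa_1a$.*

Let $Q_h$ be the spectral projections of $H$, and put $K_{ih}=\tau(P_iQ_h)/\pi_i$. Then

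$$F_i=\sum_hK_{ih}(z+h)^{-\nu},\qquad K_{ih}\ge0,\qquad\sum_hK_{ih}=1. \tag{12}$$

Assume $\gamma\not\equiv0$. Since $y_i/y_j\to1$ at infinity, any two $y_i$ are linearly independent. By Eq. (4) they span all the others, and these linear relations survive analytic continuation.

Call level $i$ *sharp* if $K_{ih}=1$ for some $h$. This is equivalent to $y_i$ being a polynomial of degree one, as the first two moments in the large-$z$ expansion show. If two levels are sharp, then all are, and $H=\kappa_0+\kappa_1a$. We assume that at most one level is sharp and derive a contradiction.

*Suppose first that $\nu$ is not an integer.* Discard the sharp level, if any, leaving at least four levels. Let $h$ be the lowest eigenvalue that occurs in the remaining $F_i$, and put $s=z+h$. Then $F_i=K_{ih}s^{-\nu}+R_i$, where $R_i$ is holomorphic and positive at $s=0$.

If $\nu>0$, every $K_{ih}$ is positive. Indeed, $y_i\to0$ exactly when $K_{ih}>0$, and if two of the $y_i$ tend to zero then all do. If only one did, it would be a combination of holomorphic functions, although it contains the power $s^{1+\nu}$.

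Let $\eta_i>0$ be the limit at $s=0$ of $y_i/s$ when $\nu>0$, and of $y_i$ when $\nu<0$. It is affine in $x_i$. Take an independent real affine function of $x_i$ and write it as $\eta_i\xi_i$; the $\xi_i$ are then distinct. By Eq. (4), the vector $(F_i)$ is a nonzero multiple of

$$\mathbf v(\varepsilon)=\big(\eta_i^{-\nu}(1+\varepsilon\xi_i)^{-\nu}\big)_i,$$

where $\varepsilon=\varepsilon(s)\to0$ as $s\to0$. After one circuit around $s=0$ the same is true with another small value $\tilde\varepsilon(s)$. The circuit changes $F_i$ by $(e^{-2\pi \mathrm i\nu}-1)K_{ih}s^{-\nu}$. Therefore

$$(K_{ih})_i=c_1(s)\,\mathbf v(\varepsilon(s))+c_2(s)\,\mathbf v(\tilde\varepsilon(s)),\qquad c_1c_2\ne0. \tag{13}$$

Any four vectors $\mathbf v(\varepsilon)$ with distinct small arguments are independent, because their divided differences tend to nonzero multiples of the independent vectors $(\eta_i^{-\nu}\xi_i^k)_i$, $k=0,1,2,3$. The left side of Eq. (13) is fixed and nonzero, so $\varepsilon(s)$ takes at most two values for small $s>0$. By continuity it is constant. Then $y_i/y_j$ is constant, a contradiction.

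*Suppose next that $\nu$ is an integer.* Now $F_i$ is rational, and a closed circuit multiplies each $y_i$ by a root of unity. The three-term relations force these roots to agree, so every $y_i/y_j$ is rational.

If $\nu=-m\le-2$, each $F_i$ is a monic polynomial of degree $m$, and the root multiplicities of $F_i$ and $F_j$ agree modulo $m$. For levels that are not sharp, all multiplicities are below $m$. Hence $F_i=F_j$ for two levels, a contradiction.

If $\nu=n\ge3$, write $\alpha/\gamma=L/M$ with coprime polynomials, where $d=\deg L>\deg M$. Then

$$F_i=\Phi/L_i^{\,n},\qquad L_i=L+x_iM, \tag{14}$$

with $\Phi$ rational and the $L_i$ pairwise coprime. Put $J=L'M-LM'$, which has degree at most $2(d-1)$. By Eq. (12), at any of its poles $F_i=\mathrm{const}\cdot s^{-n}[1+O(s^n)]$, where $s$ is the local coordinate.

At a pole of $\Phi$ at most one $L_i$ vanishes, so the pole has order $n$, and then no $L_i$ can vanish there. At such a point $L_i/L_j=\mathrm{const}+O(s^n)$, so $J$ has a zero of order at least two. Thus $\Phi$ has at most $d-1$ distinct poles. Since $\Phi$ grows as $z^{n(d-1)}$, it has at most $2n(d-1)$ zeros, counted with multiplicity.

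Call a root of $L_i$ *regular* if $\Phi\ne0$ there. A regular root is simple and is a pole of $F_i$. At any other root, of multiplicity $k$, the function $\Phi$ vanishes either to order $n(k-1)$ with $k\ge2$, or to order at least $nk$. In both cases the order is at least $nk/2$. The total number of regular roots is therefore at least

$$Nd-4(d-1)>(2n+3)(d-1). \tag{15}$$

The $y_i$ solve one equation $y''+\rho_1y'+\rho_0y=0$ with rational coefficients, whose Wronskian is proportional to $J\Phi^{-2/n}$. At a regular root of $L_i$ the Wronskian is nonzero and $y_i=\mathrm{const}\cdot s[1+O(s^n)]$. Hence $y_i=y_i''=y_i'''=0\ne y_i'$ there, which gives $\rho_1=0$ and $\rho_1'+\rho_0=0$.

The function $\rho_1=-J'/J+2\Phi'/(n\Phi)$ vanishes at infinity and has at most $(2n+3)(d-1)$ poles, all simple. By Eq. (15), $\rho_1\equiv0$, and so $y_i\propto L_iJ^{-1/2}$. Then $\rho_0=-y_i''/y_i$ vanishes at infinity and has at most $4(d-1)$ poles with multiplicity, so $\rho_0\equiv0$ as well. All levels are therefore sharp. This contradiction completes the proof of (III).

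At the two excluded indices the zeroth law holds with an additive Hamiltonian. By (II), the two energies cannot commute if this is to remain true for a weak partner. Operators $a$ and $b$ are *freely independent* if $\tau$ vanishes on every product of traceless functions taken alternately from $a$ and $b$. Such pairs exist with any prescribed spectra, and they arise as limits of large matrices with a random relative eigenbasis [12].

For any system define

$$G_k(z)=\tau[(z+H)^{-k}],\qquad T=1/G_1(z).$$

The function $T$ increases with $z$. We denote its inverse by $z(T)$, and a prime now means $d/dT$. For a finite system, $T$ ranges over $(0,\infty)$.

**(IV)** *Let $q=2$ or $q=3/2$, let $a$ and $b$ be nonconstant and freely independent with finite spectra, and let $H=a+b$. In every Tsallis state of the whole, both parts are in Tsallis states and $T_A=T_B=T_{AB}$. These states exhaust all energies between $E_0$ and $\tau(H)$.*

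The key identity is the subordination theorem of Voiculescu and Biane [13], and we recall its algebraic proof, which goes back to Haagerup and Lehner [14]. For large $T$ write

$$T(z_A+a)^{-1}=1+\hat a,\qquad T(z_B+b)^{-1}=1+\hat b,$$

so that $\hat a$ and $\hat b$ are traceless and small. With $z=z_A+z_B-T$ one has $z+H=T(1+\hat a)^{-1}(1-\hat a\hat b)(1+\hat b)^{-1}$. Hence

$$T(z+H)^{-1}=(1+\hat b)\sum_{k\ge0}(\hat a\hat b)^k(1+\hat a).$$

Multiply by a function $O$ of $a$, and split $(1+\hat a)O$ into its mean and its traceless part. By freeness, only $\tau[(1+\hat a)O]$ survives in the trace. Taking $O=1$ identifies $z$ with $z_{AB}(T)$, and we obtain

$$z_{AB}=z_A+z_B-T,\qquad \tau[O(z_{AB}+H)^{-1}]=\tau[O(z_A+a)^{-1}]. \tag{16}$$

By analyticity these relations hold on the whole range $(T_0,\infty)$ of $T_{AB}$. This proves the first assertion for $\nu=1$. Differentiation gives

$$\tau[O(z_{AB}+H)^{-2}]=(z_A'/z_{AB}')\,\tau[O(z_A+a)^{-2}],$$

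which proves it for $\nu=2$. The argument for B is identical.

For any system, differentiation of $G_1=1/T$ gives

$$G_2=\frac1{T^2z'},\qquad G_3=\frac{2z'+Tz''}{2T^3z'^3},\qquad \bar U:=\frac{G_1}{G_2}-z=Tz'-z. \tag{17}$$

The Cauchy-Schwarz inequality gives $0<z'\le1$ and $z''>0$. The internal energy is $U=\bar U$ at $q=2$, and $U=G_2/G_3-z\in[E_0,\bar U]$ at $q=3/2$. It tends to $\tau(H)$ as $T\to\infty$.

It remains to show that $Tz_{AB}'\to0$ as $T\downarrow T_0$, for then $U\to E_0$. This is clear if $T_0=0$. If $T_0>0$, Eq. (16) makes $z_{AB}$ analytic at $T_0$. A nonzero derivative there would continue $G_1$ analytically, with real values, through $z=-E_0$. This is impossible because $E_0$ is in the spectrum. The proof of (IV) is complete.

Mutual equilibrium is now equality of $T$, and it is exactly transitive above the limits $T_0$ of the pairs concerned. Below $T_0$ the sum $\bar U_A+\bar U_B$ would lie under the ground-state energy of the pair. Together, (II) and (IV) show that, for $q\ne1$ and $N\ge3$, *a nontrivial additive Hamiltonian $a+\lambda b$ can leave A in equilibrium for all small $\lambda$ if and only if $q=3/2$ or $q=2$.*

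The energy rules follow from Eqs. (16) and (17), which show that $\bar U$, $z'-1$ and $\Gamma=Tz''$ are additive. At $q=2$ one has $c=1/z'$ and $T=\theta=c^2/\beta$, so

$$U_{AB}=U_A+U_B,\qquad\frac1{c_{AB}}=\frac1{c_A}+\frac1{c_B}-1,\qquad\frac{\beta_A}{c_A^2}=\frac{\beta_B}{c_B^2}. \tag{18}$$

At $q=3/2$ the exact rule is

$$U=\bar U-\frac{Tz'\Gamma}{2z'+\Gamma}. \tag{19}$$

Inserting $z=T-\tau(H)+\mathrm{Var}(H)/T+O(T^{-2})$, with variances taken under $\tau$, gives

$$U_{AB}-U_A-U_B=2\,\mathrm{Var}(a)\mathrm{Var}(b)\,T^{-3}+O(T^{-4}).$$

The internal energy is thus nonadditive at $q=3/2$, although the Hamiltonian is additive.

Equation (18) should be compared with Refs. [2,3]. It shows that the zeroth law can be derived within Tsallis' statistics and does not by itself make the energy nonextensive. Moreover, $c=1+\mathrm{Var}(H)/T^2+\cdots$ depends on the system, so neither $\beta$ nor $\beta/c$ is equalized in general. Both proposals rest on the product distribution, which does not hold here.

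Finally, the rule (16) is forced if the parts are to remain in equilibrium whatever their energy levels.

**(V)** *Let $q=2$ or $q=3/2$. Let $\mathcal A$ and $\mathcal B$ be commutative von Neumann subalgebras in which every nonzero projection can be subdivided. Suppose that, for all self-adjoint $a\in\mathcal A$ and $b\in\mathcal B$ with finite spectra, both parts satisfy Eq. (4) for $H=a+b$ and large $z$. Then Eq. (16) holds. In particular, the spectral distribution of $H$ is the free convolution of those of $a$ and $b$.*

Replace $b$ by $\lambda b$, and put $r_j=1/u_j$ and $g_i=\tau[P_i(z+H)^{-1}]/\pi_i$. Iterating the resolvent identity gives

$$1/g_i=u_i+\sum_{k\ge1}\lambda^k\Delta_i^{(k)}. \tag{20}$$

Here $\Delta_i^{(k)}$ is a homogeneous polynomial of degree $k-1$ in $r_1,\dots,r_N$, with coefficients independent of the $x_j$. We show by induction that it does not depend on $i$ when $N\ge k+2$. For $k=1$ it equals $m_i$, which is affine in $x_i$ for every choice of levels and is therefore constant. Let $k\ge2$, and drop the superscript.

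At $q=2$ we have $y_i=1/g_i$. Equation (4) gives a function $\gamma_k$ such that

$$\gamma_k\,(r_j-r_i)=(\Delta_i-\Delta_j)\,r_ir_j$$

for all $i,j$ and for $r$ in an open set. Different factors $r_j-r_i$ are coprime, so $\gamma_k$ is a polynomial of degree at most $k$. It is divisible by each of $r_1,\dots,r_N$, and hence vanishes.

At $q=3/2$ we have $F_i=-\partial_zg_i$. The induction hypothesis and Eq. (4) give $\Delta_i-\tfrac12u_i\partial_z\Delta_i=\alpha_k+\gamma_ku_i$, that is,

$$\partial_z\big[(\Delta_i-\alpha_k)/u_i^2\big]=\chi/u_i^2,\qquad\chi=-2\gamma_k-\partial_z\alpha_k. \tag{21}$$

Solving for $\alpha_k$ and $\gamma_k$ from two levels shows that they are rational in $z$ and that $\alpha_k$ is bounded at infinity. It also shows that $\chi$ vanishes at infinity and has poles only at the points $-x_j$, of order at most $k+1$. Let $\sum_l\chi_lu_j^{-l}$ be one of its principal parts. The left side of Eq. (21) has no residues, so

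$$\sum_{l=1}^{k+1}(-1)^{l-1}\,l\,\chi_l\,(x_i-x_j)^{-l-1}=0\qquad(i\ne j).$$

These $N-1\ge k+1$ equations force every $\chi_l$ to vanish, and so $\chi=0$. Then $\Delta_i-\alpha_k$ is a bounded multiple of $u_i^2$ and is zero. This completes the induction.

For an arbitrary $a$, subdivide its projections until $N\ge k+2$, and then let the $x_i$ coincide within each original level. The polynomial identities persist, so $1/g_i-x_i$ is independent of $i$ to every order in $\lambda$. For large $z$ the series converges at $\lambda=1$, and $g_i=1/(\omega+x_i)$ for some number $\omega$. Averaging over $i$ shows that $\omega=z_A(T)$, where $T=1/G_1(z)$. The same holds for B. The identity $\tau[(z+a+b)(z+H)^{-1}]=1$ now reads

$$z/T+(1-z_A/T)+(1-z_B/T)=1.$$

This gives Eq. (16), whose first relation is the defining rule of free convolution [12], and proves (V).

In conclusion, the zeroth law can be realized exactly in Tsallis' statistics by a temperature-independent Hamiltonian. For every $q>1$ a nonadditive Hamiltonian with a continuous mediator does so, above a temperature fixed by the mediator. Apart from $q=3/2$ and $q=2$, no energy rule does so for a weak partner or for a finite composite with enough levels. At these two indices free addition works at all energies from the ground state to infinite temperature, and the internal energy is additive at $q=2$ and nonadditive at $q=3/2$. We have not treated strong coupling to a continuum for $q<1$ or finite composites at the two special indices, and the level counts in (III) are not claimed to be optimal.
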